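\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title{Distortion statistics in fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fibre of a fibered hyperbolic 3-manifold lifts to an exponentially distorted plane in hyperbolic 3-space. Gadre and Hensel showed that a typical geodesic in this plane still escapes at linear speed, and asked for the statistics of its distortion, scale by scale. We determine these statistics. Up to powers of $L$, segments of length $L$ with endpoints at ambient distance at most $r$ occur with frequency $\exp(-L+2r-(\kappa+o(1))r/\log^2(L/r))$ as $L/r\to\infty$, for all $r$ down to a multiple of $\log L$. The constant $\kappa$ is given explicitly by the dilatation, the volume and the harmonic norm of the fibration. The same constant appears in the multifractal spectrum of the Cannon--Thurston map. We also prove a large deviation principle, a dimension formula and a logarithm law for hyperbolic surface group extensions, for bundles over Teichm\"uller discs, and for the Birman exact sequence.
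\end{abstract}

\maketitle

\section{Introduction}

In this article, we ask how often a typical geodesic in a distorted surface group is distorted by a given amount.

Let $\Sigma$ be a closed orientable hyperbolic surface and let $H=\pi_1(\Sigma)$. Suppose that $H$ acts isometrically on an ambient space $(Y,D)$, and fix an equivariant, coarsely Lipschitz Borel map $\iota\colon\HH^2\to Y$. For $v\in T^1\Sigma$, let $\gamma_v$ be a lift to $\HH^2$ of the geodesic tangent to $v$, and set
\[
D_v(s,t)=D(\iota\gamma_v(s),\iota\gamma_v(t)),\qquad D_v(t)=D_v(0,t).
\]
Let $m$ be the Liouville probability measure. Gadre and Hensel \cite{GH} proved that $D_v(t)$ grows linearly for $m$-almost every $v$ in three settings: hyperbolic extensions of $H$, bundles over Teichm\"uller discs, and the Birman exact sequence. They asked for explicit statistics of the distortion, organised by scale. Their model is a lattice with cusps, where distortion comes from parabolic elements and its statistics are those of continued fraction coefficients. There is no such parabolic source for the distortion of a fibre.

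The basic statistic is
\[
p(L,r)=m\{v: D_v(L)\leqslant r\}.
\]
By the ergodic theorem, this is the frequency along a typical geodesic of the times $t$ with $D_v(t,t+L)\leqslant r$. It plays the role of the Gauss--Kuzmin distribution.

We begin with the classical case. Let $M$ be a closed hyperbolic 3-manifold fibering over the circle with fibre $\Sigma$, and let $Y=\HH^3$. Let $\lambda>1$ be the dilatation of the monodromy, and let $\alpha$ be the harmonic 1-form representing the primitive integral class of the fibration. Set
\begin{equation}\label{e.kappa}
\sigma^2=\frac{(\log\lambda)^2\,\|\alpha\|^2_{L^2(M)}}{\vol(M)},\qquad \kappa=\frac{\pi^2\sigma^2}{8}.
\end{equation}

\begin{theorem}\label{t.frequency}
There is a constant $C$ such that the following holds for every $\eps>0$. If $L\geqslant2$, if $r\geqslant C\log L$, and if $L/r$ is large enough in terms of $\eps$, then
\[
\left|\,\log p(L,r)+L-2r+\frac{\kappa\, r}{\log^2(L/r)}\right|\leqslant\frac{\eps\, r}{\log^2(L/r)}+C\log L .
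\]
\end{theorem}

The distortion is at most exponential, so $p(L,r)=0$ when $L$ is large and $r$ is a small multiple of $\log L$. Thus one formula covers the range from distortion by a large constant factor to exponential distortion. Its constants $2$ and $\kappa$ do not depend on the hyperbolic metric chosen on $\Sigma$.

These statistics describe the local structure of the sphere-filling curve $\partial\iota\colon S^1\to S^2$ of Cannon and Thurston \cite{CTh}. Its H\"older exponent at $\xi$ is
\[
\Hol(\xi)=\liminf_{\eta\to\xi}\frac{\log|\partial\iota(\eta)-\partial\iota(\xi)|}{\log|\eta-\xi|}.
\]

\begin{theorem}\label{t.CT}
The H\"older exponents of the Cannon--Thurston map fill an interval $[0,a_+]$. The Hausdorff dimension $\Phi(a)$ of $\{\xi:\Hol(\xi)=a\}$ is a continuous concave function of $a$ which equals $1$ at exactly one point, and
\[
\Phi(a)=2a-(\kappa+o(1))\frac{a}{\log^2 a}\qquad\text{as }a\to0 .
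\]
\end{theorem}

In particular, the curve determines the quantity $\|\alpha\|_{L^2}\log\lambda/\sqrt{\vol(M)}$ through its dimension spectrum.

Both theorems rest on a count. The elements of $H$ that are distorted by a factor of at most $K$ have exponential growth rate $2-(\kappa+o(1))/\log^2K$ in $\HH^3$. The parabolic counterpart is Hensley's theorem \cite{Hen} that the real numbers with continued fraction coefficients at most $K$ have dimension $1-(6/\pi^2+o(1))/K$. A bound on the distortion is therefore far more restrictive for a fibre than for a cusp.

Our next result covers all three settings of \cite{GH}. Let $Y$ be either of the following.
\begin{enumerate}
\item[(a)] A geodesic space with a metrically proper, cobounded isometric action of a group $\Gamma$, where $1\to H\to\Gamma\to Q\to1$ is exact, $Q$ is infinite, and $Q\to\Out(H)$ has finite kernel.
\item[(b)] The bundle $E$ over a Teichm\"uller disc whose fibres are the universal covers of the corresponding singular flat surfaces.
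\end{enumerate}
Case (a) includes $\HH^3$ as above, every Cayley graph of a hyperbolic extension with infinite quotient, and every Cayley graph of the mapping class group $\Mod(\Sigma,p)$ with $H$ the point-pushing subgroup. For $\xi\in S^1$, we write $D_\xi$ for $D_v$, where $v$ points from a fixed base-point to $\xi$.

\begin{theorem}\label{t.general}
In cases \textup{(a)} and \textup{(b)}, there are numbers $0<\ell\leqslant a_+$ and a continuous concave function $\Phi\colon[0,a_+]\to[0,1]$, equal to $1$ exactly at $\ell$, with the following properties.
\begin{enumerate}
\item Almost surely $D_v(T)/T\to\ell$. For every open interval $I$ meeting $[0,a_+]$,
\[
\lim_{T\to\infty}\frac1T\log m\{v:D_v(T)/T\in I\}=\sup_{I\cap[0,a_+]}\Phi-1 .
\]
\item For every $\xi$, all limit points of $D_\xi(T)/T$ lie in $[0,a_+]$. For $a$ in this interval, the sets $\{\xi:\lim D_\xi(T)/T=a\}$ and $\{\xi:\liminf D_\xi(T)/T=a\}$ are non-empty and have Hausdorff dimension $\Phi(a)$.
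\item Let $0<a<\ell$. Almost surely, the supremum of the lengths of intervals $[s,t]\subset[0,T]$ with $D_v(s,t)\leqslant a(t-s)$ is asymptotic to $\log T/(1-\Phi(a))$.
\item In case \textup{(a)}, $\Phi(a)/a$ tends as $a\to0$ to the exponential growth rate $\delta$ of an $H$-orbit in $Y$.
\end{enumerate}
\end{theorem}

For $Y=\HH^3$, the functions $\Phi$ in Theorems \ref{t.CT} and \ref{t.general} coincide.

Spectra of this kind are familiar for pairs of quasi-isometric metrics on a hyperbolic group \cite{CTa}, and for asymptotically additive potentials \cite{FH}. For actions on hyperbolic spaces and linear representations, limit theorems for counting and boundary measures appear in \cite{GTT,CS}, and a large deviation principle for random walks on hyperbolic spaces appears in \cite{BMSS}. When $Y$ is hyperbolic, parts (1) and (2) are close to these results. The new points are the explicit law in Theorems \ref{t.frequency} and \ref{t.CT}, and the treatment of ambient spaces that are not hyperbolic. Miyachi \cite{Miy} studied the global modulus of continuity of Cannon--Thurston maps. More recently, Gadre, Maher, Pfaff and Uyanik (see \cite{GMPU} and its companion article) and Hamenst\"adt \cite{Ham} proved singularity results for measures transported by these maps.

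\subsection*{Proof strategy}
The fibration gives a height function on $\HH^3$. We normalise it so that flowing from height $W$ to the base fibre stretches lengths by at most $e^{|W|}$.

The geometric step reads the distortion of a pair of points from the heights along the ambient geodesic joining them. If that geodesic stays between heights $-W$ and $W$, the distortion factor is at most about $e^W$. Conversely, if the factor is at most $e^W$, the geodesic spends almost none of its time much beyond these heights. We prove this with Mitra's ladders \cite{Mit}. Descriptions of ambient geodesics by heights also appear in \cite{McM,GMPU}.

In the probabilistic step, we use that the height along a typical ambient geodesic behaves like Brownian motion with variance $\sigma^2$. Such a motion stays in $[-W,W]$ for time $r$ with probability about $\exp(-\kappa r/W^2)$. We transfer this to the orbit count by cutting geodesics into blocks of length proportional to $W^2$, as in Mogul'skii's work on small deviations \cite{Mog}.

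For Theorem \ref{t.general}, we strengthen the progress certificates of \cite{GH}. We show that an ambient path which gets past a certificate quickly must come close to it. This makes $D$ almost additive along geodesics with enough certificates. A similar pigeonhole idea is used for random walks in \cite{MS}.

\subsection*{Other sampling methods}
Hitting measures of finitely supported non-degenerate random walks on $H$ are singular to Lebesgue measure \cite{Ben,KT}, so results for such walks do not imply the statements above.

One can also sample from the ambient space, as Gadre, Maher and Tiozzo \cite{GMT} do for lattices with cusps. The typical distortion of the fibre is then stretched exponential. Let $c_\zeta$ be the ray in $\HH^3$ from a base-point $o$ of the fibre to a uniformly random $\zeta\in S^2$. Let $x_T$ be a point of the fibre closest to $c_\zeta(T)$, and let $\Lambda_T=\log(1+d(o,x_T))$, where $d$ is the metric of $\HH^2$. Let $\B$ denote standard Brownian motion on $\R$.

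\begin{theorem}\label{t.ambient}
As $T\to\infty$, $\Lambda_T/(\sigma\sqrt T)$ converges in law to $\max_{[0,1]}|\B|$. Almost surely,
\[
\limsup_{T\to\infty}\frac{\Lambda_T}{\sqrt{2T\log\log T}}=\sigma,\qquad
\liminf_{T\to\infty}\frac{\Lambda_T}{\sqrt{T/\log\log T}}=\sqrt\kappa .
\]
\end{theorem}

\subsection*{Future directions}
We obtain the second term of $\Phi$ at $0$ only for fibered 3-manifolds. It would be interesting to know whether it has order $a/\log^2a$ for every hyperbolic extension, and what it is for the point-pushing group. We also leave open whether $\Phi$ is analytic on $(0,a_+)$.

\section{Distortion in fibered hyperbolic 3-manifolds}

Throughout, $c$ and $C$ denote positive constants that depend only on the fixed spaces, actions and maps. Their values may change from line to line.

\subsection{Sampling geodesics}\label{s.sampling}
This subsection applies to any ambient space. Fix $o\in\HH^2$, and let $\gamma_\xi$ be the ray from $o$ to $\xi\in S^1$. We write $|\cdot|$ for the visual probability measure on $S^1$ and for the associated distance. We use the following standard facts freely.
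\begin{itemize}
\item If $|\xi-\eta|\leqslant e^{-t}$, then $\gamma_\xi$ and $\gamma_\eta$ are a bounded distance apart on $[0,t]$. The set of $\xi$ for which $\gamma_\xi(t)$ lies in a given ball of bounded radius has measure $O(e^{-t})$.
\item Lift $v\in T^1\Sigma$ to a fixed bounded fundamental domain, and let $\xi$ be its forward endpoint. Then $D_v(s,t)=D_\xi(s,t)+O(1)$ for $s,t\geqslant0$, and the law of $\xi$ has density bounded above and below. We may therefore pass between $m$ and $|\cdot|$.
\end{itemize}
The next lemma lets us prescribe how a ray continues after time $t$.

\begin{lemma}\label{l.arcs}
There is $\tau>0$ such that the following hold for every arc $J$ of length $e^{-t}$.
\begin{enumerate}
\item Let $S$ be either of two fixed closed half circles covering $S^1$. There is $g\in H$ that maps $S$ into the middle third of $J$ with derivative comparable to $e^{-t}$, and such that $d(go,\gamma_\xi(t))\leqslant C$ for all $\xi\in J$.
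\item Let $n\geqslant0$ and let $\Omega\subset S^1$ be non-empty and measurable. Then $J$ contains at least $\max(1,ce^n|\Omega|)$ disjoint closed arcs of length $e^{-t-n-\tau}$ with the following property. For each $\xi$ in one of them, there are $\eta\in\Omega$ and $g\in H$ with
\[
d(\gamma_\xi(t+s),g\gamma_\eta(s))\leqslant C\qquad\text{for }0\leqslant s\leqslant n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_1\in H$ with $g_1o$ a bounded distance from the points $\gamma_\xi(t)$, $\xi\in J$. The derivative of $g_1^{-1}$ on $J$ is comparable to $e^t$, so $g_1^{-1}$ takes the middle third of $J$ to an arc of length at least $c$. Pairs of fixed points of elements of $H$ are dense in $S^1\times S^1$. Hence there is a finite subset of $H$ whose elements suffice to map $S$ into any arc of length $c$. Composing $g_1$ with one of these gives (1).

For (2), one of the half circles contains an $e^{-n}$-separated subset of $\Omega$ with at least $\max(1,e^n|\Omega|/4)$ points $\eta$. Take $g$ from (1). The points $g\eta$ are $ce^{-t-n}$-separated, and we take the arcs centred at them. The rays $g\gamma_\eta$ and $\gamma_{g\eta}(t+\cdot)$ start a bounded distance apart and have the same endpoint, so they stay a bounded distance apart. The first fact above completes the proof.
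\end{proof}

\subsection{The height function}
From here to the end of Section \ref{s.proofs}, we have $Y=\HH^3$ and $\Gamma=\pi_1(M)$. Realise $M$ as the mapping torus of a pseudo-Anosov map, with circle factor of length $\log\lambda$. This identifies $\HH^3$ with $\HH^2\times\R$ as a topological space. We regard $\HH^2$ as the subset $\HH^2\times\{0\}$ and take $\iota$ to be the inclusion. Any other choice changes $D_v$ by a bounded amount. The notation $[x,y]$ refers to the geodesic in $\HH^3$.

An element $g\in\Gamma$ shifts the second coordinate $z$ by $\chi(g)$, where $\chi\colon\Gamma\to(\log\lambda)\mathbb Z$ is a surjective homomorphism with kernel $H$. The \emph{height} $h\colon\HH^3\to\R$ is the primitive of the lift of $(\log\lambda)\alpha$ with $h(o)=0$. It is harmonic and Lipschitz, and $h(gx)=h(x)+\chi(g)$. In particular, $h-z$ is bounded.

\section{Flat and Solv geometry}

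The invariant measured foliations of the monodromy define a singular flat metric $dx^2+dy^2$ on $\HH^2$ and the $\Gamma$-invariant singular Solv metric
\[
e^{2z}dx^2+e^{-2z}dy^2+dz^2
\]
on $\HH^2\times\R$; see \cite{CTh}. By cocompactness, these are quasi-isometric to $d$ and $D$ respectively. The metrics on the fibres $\HH^2\times\{z\}$ differ by affine maps, so they have the same geodesics.

\subsection{Ladders}
The \emph{ladder} of a flat geodesic segment $\beta$ is $\beta\times\R$. Ladders are quasi-convex, with constants independent of $\beta$. This is due to Mitra \cite{Mit}; see \cite[Section 3]{GH} for this formulation.

Let $s$ be flat arc-length on $\beta$. We measure piecewise linear paths in the ladder by
\begin{equation}\label{e.finsler}
\int\left(e^{z}\Big|\frac{dx}{ds}\Big|+e^{-z}\Big|\frac{dy}{ds}\Big|\right)|ds|+|dz| ,
\end{equation}
which is comparable to Solv length. Suppose that two points of the ladder are at Solv distance at most $R$. Projecting a shortest path vertically to the fibre of one of them gives a path of length at most $Re^R$. As $\beta$ is a geodesic in that fibre, the distance between the points in the ladder is at most $C(R+Re^R)$. Together with quasi-convexity, this shows that ladders with the metric \eqref{e.finsler} are uniformly quasi-isometrically embedded in $\HH^3$.

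\begin{lemma}\label{l.truncate}
Let $x_0,x_1,x_2$ lie in this order on a flat geodesic in $\HH^2$. Suppose that the flat distance from $x_0$ to $x_1$ is at most $e^Z$, where $Z\geqslant0$. Then $[x_0,x_2]$ passes within $C(Z+1)$ of $x_1$. If $x_1=x_2$, then $|h|\leqslant Z+C$ on $[x_0,x_2]$.
\end{lemma}

\begin{proof}
In the ladder of the flat segment from $x_0$ to $x_2$, join these points by a path whose length \eqref{e.finsler} is within $1$ of the infimum. Replacing a subpath whose endpoints have the same $s$-coordinate by a vertical segment does not increase length. So we may assume that $s$ is non-decreasing along the path.

Consider the part of the path up to the last time it lies over $x_1$. On this part, replace $z$ by $\bar z=\max(-Z,\min(z,Z))$. Then rejoin the rest of the path by a vertical segment over $x_1$. The variation of $z$ is the sum of the variations of $\bar z$ and $z-\bar z$, so the total vertical length does not increase. The coefficient of $|ds|$ in \eqref{e.finsler} increases by at most $e^{-Z}$, and $s$ runs once over an interval of length at most $e^Z$. Hence the new path has length within $2$ of the infimum.

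It is therefore a uniform quasi-geodesic in $\HH^3$, and lies at bounded Hausdorff distance from $[x_0,x_2]$. It meets $\{x_1\}\times[-Z,Z]$, and if $x_1=x_2$ it lies entirely in $\{|z|\leqslant Z\}$.
\end{proof}

\subsection{Distortion and height}

\begin{proposition}\label{p.height}
Let $x,y\in\HH^2$, and let $h^*$ be the maximum of $|h|$ on $[x,y]$.
\begin{enumerate}
\item We have $ce^{h^*}\leqslant 1+d(x,y)\leqslant C(1+D(x,y))\,e^{h^*}$.
\item If $d(x,y)\leqslant L$ and $L\geqslant1$, then for every $W\geqslant0$ the part of $[x,y]$ on which $|h|>W$ has total length at most $CLe^{-W}$.
\item If $x'$ lies on the geodesic of $\HH^2$ from $x$ to $y$, then $[x,y]$ passes within $C\log(2+d(x,x'))$ of $x'$.
\end{enumerate}
Moreover, there is $\eta_0\in S^1$ with $D_{\eta_0}(t)\leqslant C\log(2+t)$ for all $t\geqslant0$.
\end{proposition}

\begin{proof}
Flat and hyperbolic geodesics in $\HH^2$ fellow-travel, so (3) and the first inequality in (1) follow from Lemma \ref{l.truncate}. For the second inequality, mark points at unit intervals along $[x,y]$ and join consecutive ones by Solv geodesics. The resulting path has Solv length at most $C(1+D(x,y))$ and lies in $\{|z|\leqslant h^*+C\}$. Vertical projection to $\HH^2$ multiplies its length by at most $e^{h^*+C}$.

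For (2), fix a large constant $C_0$. If $W\leqslant C_0$, the claim follows from $D(x,y)\leqslant CL$. Otherwise, cut the flat geodesic from $x$ to $y$ into the least possible number $n$ of pieces of length at most $e^{W-C_0}$, with endpoints $x_0,\dots,x_n$. By Lemma \ref{l.truncate}, $|h|\leqslant W-C_0+C$ on each $[x_{i-1},x_i]$. If $n=1$, the set in question is empty. If $n\geqslant2$, then $n\leqslant CLe^{C_0-W}$.

Let $\bar x_i$ be the closest point to $x_i$ on $[x,y]$. Every point of $[x,y]$ lies between $\bar x_{i-1}$ and $\bar x_i$ for some $i$. If it is at distance at least $C$ from both, then it is within $C$ of $[x_{i-1},x_i]$, because quadrilaterals are thin. For $C_0$ large, such a point has $|h|\leqslant W$. The remaining points have total length at most $2C(n+1)$, which proves (2).

Finally, let $\eta_0$ be the endpoint of a half-leaf of one of the two foliations. A leaf segment of flat length $t\geqslant1$ has length $1$ in one of the fibres $z=\pm\log t$. Its endpoints are thus at Solv distance at most $1+2\log t$.
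\end{proof}

\section{Hyperbolic geometry}

We now count orbit points in $\HH^3$. For $L\geqslant r\geqslant1$, let
\[
N(L,r)=\#\{g\in H: d(o,go)\leqslant L,\ D(o,go)\leqslant r\}.
\]

\begin{theorem}\label{t.count}
There is a constant $C$ such that for every $\eps>0$, if $r\geqslant 1$ and $W=\log(L/r)$ is large enough in terms of $\eps$, then
\[
\Big|\log N(L,r)-2r+\frac{\kappa r}{W^2}\Big|\leqslant\frac{\eps r}{W^2}+CW .
\]
\end{theorem}

\subsection{Heights along ambient rays}
The central limit theorem for $h$ along rays is well known; see for instance \cite{BGSS}. We need a functional form with the value of the variance, so we include the argument by comparison with Brownian motion, a method due to Le Jan \cite{LJ}. Write $\B^*(u)=\max_{[0,u]}|\B|$.

\begin{lemma}\label{l.brownian}
A uniformly random $\zeta\in S^2$ can be coupled with $\B$ and with a non-decreasing random function $u$ so that, almost surely as $T\to\infty$, we have $u(T)/T\to\sigma^2$ and
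\[
h(c_\zeta(T))=\B(u(T))+O(\log T),\qquad \max_{[0,T]}|h\circ c_\zeta|=\B^*(u(T))+O(\log T).
\]
In particular, for fixed $K$, the process $s\mapsto h(c_\zeta(sW^2))/W$ converges in law to $\sigma\B$ in $C[0,K]$ as $W\to\infty$.
\end{lemma}

\begin{proof}
Let $X_t$ be Brownian motion on $\HH^3$ with generator $\Delta$, started at $o$. Almost surely $D(o,X_t)/t\to2$, and $X_t$ converges to a uniformly distributed point $\zeta$.

By the Markov property, the direction from $X_n$ to $\zeta$ is uniform given $X_n$. With probability at least $1-n^{-2}$ it makes an angle of at least $1/n$ with the direction to $o$, and then $X_n$ is within $\log n+C$ of $c_\zeta$. The maximal displacement in unit time has exponential tails. By the Borel--Cantelli lemma, $X_t$ is almost surely within $O(\log t)$ of $c_\zeta$.

Since $h$ is harmonic, $h(X_t)$ is a martingale. So $h(X_t)=\B(q_t)$, where $q_t=2\int_0^t|dh|^2(X_s)\,ds$. The ergodic theorem on $M$ gives $q_t/t\to2\sigma^2$. Let $t(T)$ be the first time at which $D(o,X_t)=T$, and set $u(T)=q_{t(T)}$. Then $t(T)/T\to1/2$. The paths $X[0,t(T)]$ and $c_\zeta[0,T]$ are at Hausdorff distance $O(\log T)$, and their endpoints are $O(\log T)$ apart. This gives the two estimates. Convergence in law follows by Brownian scaling and continuity of $\B$.
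\end{proof}

We also use two classical estimates, which follow from the eigenfunction expansion on an interval; see \cite{Fel}. For $w>0$ and a non-empty open interval $I\subset(-w,w)$, as $K\to\infty$,
\begin{align}
\log\mathbb P\big(\max_{[0,K]}\sigma\B-\min_{[0,K]}\sigma\B\leqslant2w\big)&\sim-\kappa K/w^2,\label{e.range}\\
\log\mathbb P\big(\max_{[0,K]}|\sigma\B|<w,\ \sigma\B(K)\in I\big)&\sim-\kappa K/w^2.\label{e.strip}
\end{align}

\subsection{Confined blocks}
For $g\in\Gamma$, write $|g|=D(o,go)$. Let $\rho=1+\operatorname{diam}M$. In the rest of this section, constants $C$ do not depend on $\eps$, $K$ or $W$.

\begin{lemma}\label{l.blocks}
Let $0<\eps<1/100$. Let $K$ be large in terms of $\eps$, let $W$ be large in terms of both, and set $R=KW^2$.
\begin{enumerate}
\item There are at most $\exp(2R-(1-4\eps)\kappa K)$ elements $u\in\Gamma$ such that $\big||u|-R\big|\leqslant2\rho$ and the oscillation of $h$ on $[o,uo]$ is at most $(2+3\eps)W$.
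\item For $1\leqslant R'\leqslant R$, there are at least $\exp(2R'-(1+10\eps)\kappa K)$ elements $u\in\Gamma$ such that $\big||u|-R'\big|\leqslant\rho$ and $|h|\leqslant(1-3\eps)W$ on $[o,uo]$. When $R'=R$, we may also require that $\eps W/4\leqslant|\chi(u)|\leqslant3\eps W/4$, and prescribe the sign of $\chi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $uo$ is a bounded distance from $c_\zeta(R')$, then $[o,uo]$ and $c_\zeta[0,R']$ fellow-travel, so the heights along them agree up to $O(1)$.

For $u$ as in (1), the set of $\zeta$ with $D(c_\zeta(R),uo)\leqslant3\rho$ has measure at least $ce^{-2R}$. These sets have bounded overlap, and on each of them $h\circ c_\zeta$ has oscillation at most $(2+4\eps)W$ on $[0,R]$. Apply Lemma \ref{l.brownian} and \eqref{e.range} with $w=1+2\eps$. Since $w^{-2}>1-4\eps$, the multiplicative constants are absorbed for large $K$.

For (2), apply Lemma \ref{l.brownian} and \eqref{e.strip} with $w=1-4\eps$ and $I=\pm(\eps/3,2\eps/3)$. For each $\zeta$ in the resulting set, choose $u$ with $D(c_\zeta(R'),uo)\leqslant\rho$. For large $W$ this element has the required properties, and each $u$ arises from a set of measure at most $Ce^{-2R'}$. The bound follows since $w^{-2}<1+10\eps$.
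\end{proof}

\begin{proof}[Proof of Theorem \ref{t.count}]
Take $\eps,K,W,R$ as in Lemma \ref{l.blocks}. It suffices to prove the estimate with $C\eps$ in place of $\eps$.

\smallskip
\emph{Upper bound.} Let $g$ be counted by $N(L,r)$, and let $k=\lfloor|g|/R\rfloor$. Cut $[o,go]$ into $k$ blocks of length $R$ and a remainder. Choose $g_i\in\Gamma$ with $g_io$ within $\rho$ of the end of the $i$-th block, and set $g_0=1$ and $g_{k+1}=g$. Then $g$ is determined by the increments $u_i=g_{i-1}^{-1}g_i$.

Call a block \emph{high} if $|h|>(1+\eps)W$ somewhere on it. A high block contains a unit segment on which $|h|>(1+\eps)W-C$. By Proposition \ref{p.height}(2), the number of high blocks is at most
\[
b=CLe^{-(1+\eps)W}=Cre^{-\eps W}.
\]
There are at most $2^k$ choices for the set of high blocks, and at most $Ce^{2R}$ choices for the increment of each. The increments of the other blocks satisfy the conditions of Lemma \ref{l.blocks}(1). Put $\kappa'=(1-4\eps)\kappa$ and $s=\min((k+1)R,r)$. There are at most $Ce^{2(s-kR)}$ choices for $u_{k+1}$. So the number of elements $g$ with the given $k$ is at most
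\[
C^{k+1}\exp\big(2s-(k-b)\kappa'K\big)\leqslant C^{k+1}\exp\big(2s-\kappa's/W^2+(b+1)\kappa K\big).
\]
For large $W$, the right side increases with $s$. Summing over $k\leqslant r/R$ gives
\[
\log N(L,r)\leqslant 2r-\frac{\kappa'r}{W^2}+(b+1)\kappa K+C\Big(1+\frac r{KW^2}\Big).
\]
For $K$ large and then $W$ large, the last two terms add up to at most $\eps r/W^2+W$.

\smallskip
\emph{Lower bound.} Write $(x,y)_o$ for the Gromov product in $\HH^3$. There is a finite set $F\subset\Gamma$ such that for all $x,y\in\HH^3$, some $f\in F$ has $(x,fy)_o\leqslant C$. This follows from compactness of $\HH^3\cup S^2$, as $\Gamma$ fixes no point of $S^2$. Let $\rho_1=\rho+\max_F|f|$. Fix $\phi\in\Gamma$ with $\chi(\phi)=\log\lambda$, and let $r_1=r-W|\phi|/\log\lambda$. If $r_1\leqslant0$, the bound follows from $N(L,r)\geqslant1$. Otherwise, set
\[
k=\lfloor r_1/(R+\rho_1)\rfloor,\qquad R'=r_1-k(R+\rho_1)-\rho_1<R .
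\]

We build products $g_i=v_1\cdots v_i$, with $v_i=f_iu_i$ and $g_0=v_0=1$. For $i\leqslant k$, choose $u_i$ from Lemma \ref{l.blocks}(2) with length parameter $R$, prescribing the sign so that $\chi(u_i)\chi(g_{i-1})\leqslant0$. Then choose $f_i\in F$ with $(v_{i-1}^{-1}o,v_io)_o\leqslant C$. If $R'$ exceeds a suitable constant, add one more factor in the same way, with length parameter $R'$ and no condition on $\chi$. Let $g$ be the final product, so that $|g|\leqslant r_1$.

The choice of signs gives $|\chi(g_i)|\leqslant\eps W$ for $i\leqslant k$. Hence $|h|\leqslant(1-2\eps)W+C$ on the broken geodesic through the points $g_io$. Its pieces are long and the Gromov products at its corners are bounded, so it is at bounded Hausdorff distance from $[o,go]$. In particular, given $g$ and $g_{i-1}$ with $i\leqslant k$, the point $g_io$ lies near $[o,go]$ at distance $R+O(1)$ from $g_{i-1}o$, which leaves boundedly many possibilities. So each $g$ arises from at most $C^{k+1}$ sequences $(u_i)$.

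Let $g'=g\phi^j$, with $j$ chosen so that $g'\in H$. Then $|j|\leqslant W/\log\lambda$, so $|g'|\leqslant r$. The orbit of $\phi$ is a quasi-geodesic along which $h$ is monotone. By thinness of triangles, $|h|\leqslant(1-\eps)W$ on $[o,g'o]$. Proposition \ref{p.height}(1) now gives
\[
d(o,g'o)\leqslant C(1+r)e^{(1-\eps)W}\leqslant L .
\]
Each $g'$ arises from at most $CW$ elements $g$. Therefore
\[
\log N(L,r)\geqslant 2r_1-(k+1)\big((1+10\eps)\kappa K+C\big)-\log(CW).
\]
As $k\leqslant r/(KW^2)$, this is at least $2r-(1+11\eps)\kappa r/W^2-CW$ for $K$ large and then $W$ large.
\end{proof}

\section{Distortion statistics for a fibered hyperbolic 3-manifold}\label{s.proofs}

\begin{proof}[Proof of Theorem \ref{t.frequency}]
If $D_\xi(L)\leqslant r+O(1)$, then $\gamma_\xi(L)$ is a bounded distance from an orbit point counted by $N(L+C,r+C)$. Hence
\[
p(L,r)\leqslant Ce^{-L}N(L+C,r+C).
\]

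For the converse, let $r'=r-C_1\log L$ for a large constant $C_1$. There is an integer $t\leqslant L$ such that at least $N(L,r')/(2L)$ of the elements counted by $N(L,r')$ have $t\leqslant d(o,go)<t+1$. Their directions give at least $cN(L,r')/L$ disjoint arcs of length $e^{-t}$ on which $D_\xi(t)\leqslant r'+C$.

We continue these rays along a leaf. That is, we apply Lemma \ref{l.arcs}(2) with $n=L-t$ and $\Omega=\{\eta_0\}$, where $\eta_0$ comes from Proposition \ref{p.height}. Each arc then contains an arc of length $e^{-L-\tau}$ on which $D_\xi(L)\leqslant r'+C\log L$. For $C_1$ large, we get
\[
p(L,r)\geqslant cL^{-1}e^{-L}N(L,r').
\]
If $r\geqslant2C_1\log L$, then the parameter $W$ in each of the two counts is $\log(L/r)+O(1)$. The theorem follows from Theorem \ref{t.count}.
\end{proof}

The next proof uses Theorem \ref{t.general}, whose proof in Section \ref{s.general} relies only on Section \ref{s.sampling}.

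\begin{proof}[Proof of Theorem \ref{t.CT}]
We claim that
\begin{equation}\label{e.holder}
\Hol(\xi)=\liminf_{t\to\infty}D_\xi(t)/t\qquad\text{for every }\xi .
\end{equation}
The points $\gamma_\xi(s)$ converge in $\HH^3\cup S^2$ to $\partial\iota(\xi)$. By Proposition \ref{p.height}(3), the ray in $\HH^3$ from $o$ to $\partial\iota(\xi)$ passes within $C\log t$ of $\gamma_\xi(t)$ for $t\geqslant2$. If $|\eta-\xi|=e^{-t}$, then so does the ray to $\partial\iota(\eta)$. Hence $|\partial\iota(\eta)-\partial\iota(\xi)|\leqslant t^Ce^{-D_\xi(t)}$, which gives the inequality $\geqslant$ in \eqref{e.holder}.

Next, let $J$ be an arc of length $e^{-t}$ containing $\xi$, and take $S$ and $g$ from Lemma \ref{l.arcs}(1). The map $\partial\iota$ is not constant on $S$, since finitely many translates of $S$ cover the circle. The element $g^{-1}$ is $e^{|g|}$-Lipschitz on $S^2$, and $|g|\leqslant D_\xi(t)+C$. By equivariance, $\partial\iota(J)$ has diameter at least $ce^{-D_\xi(t)}$. This gives the reverse inequality.

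By \eqref{e.holder}, everything except the expansion at $0$ follows from Theorem \ref{t.general}. The function $\Phi$ is continuous and increasing on $[0,\ell]$. So part (1) of that theorem gives $L^{-1}\log p(L,aL)\to\Phi(a)-1$ for $0<a<\ell$. Now apply Theorem \ref{t.frequency} with $r=aL$ and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ambient}]
We first bound the height on $[y,x_T]$, where $y=c_\zeta(T)$. For $g\in\Gamma$, the distance from $go$ to $Ho$ is $\min\{|g'|:\chi(g')=\chi(g)\}$, which depends only on $|\chi(g)|$. So two points with the same value of $|h|$ have the same distance to the fibre, up to $O(1)$.

Suppose that $y'\in[y,x_T]$ has $|h(y')|>|h(y)|$. If $|h(y)|\leqslant|h(x_T)|$, then $[y,x_T]$ has bounded length, since $h$ is bounded on the fibre. Otherwise some $y''\in[y',x_T]$ has $|h(y'')|=|h(y)|$. As $[y,x_T]$ is a shortest path to the fibre, this forces $D(y,y'')\leqslant C$. In either case, $|h(y')|\leqslant|h(y)|+C$.

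We also have $D(y,x_T)\leqslant C(|h(y)|+1)$, which is almost surely $o(T)$. Since the triangle $o,y,x_T$ is thin,
\[
\max_{[0,T-o(T)]}|h\circ c_\zeta|-C\leqslant\max_{[o,x_T]}|h|\leqslant\max_{[0,T]}|h\circ c_\zeta|+C .
\]
By Proposition \ref{p.height}(1), the middle term is $\Lambda_T+O(\log T)$. By Lemma \ref{l.brownian}, almost surely, for every $\eps>0$ and all large $T$,
\[
\B^*((1-\eps)\sigma^2T)-O(\log T)\leqslant\Lambda_T\leqslant\B^*((1+\eps)\sigma^2T)+O(\log T).
\]
The three assertions follow from Brownian scaling, the law of the iterated logarithm, and Chung's law \cite{Chu} that $\liminf\B^*(u)\sqrt{(\log\log u)/u}=\pi/\sqrt8$.
\end{proof}

\section{Distortion statistics in analogous settings}\label{s.general}

For a parameterised geodesic line $\gamma$ in $\HH^2$, let $\pi_\gamma\colon\HH^2\to\R$ give the parameter of the closest point.

\begin{remark}\label{r.features}
Parts (1)--(3) of Theorem \ref{t.general} use only the following features.
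\begin{enumerate}
\item[(F1)] The space $Y$ is geodesic, and the action of $H$ is metrically proper.
\item[(F2)] There is an $H$-equivariant map $P\colon Y\to\HH^2$ that takes bounded sets to bounded sets.
\item[(F3)] There are an axis $A$ of an element of $H$ and half-planes $U^\pm=\{\pm\pi_A\geqslant s_0\}$, with $s_0>0$, such that for each $R$ the set
\[
\{(y,y')\in Y^2:P(y)\in U^-,\ P(y')\in U^+,\ D(y,y')\leqslant R\}
\]
is bounded.
\item[(F4)] There are rays with $\lim D_\xi(T)/T$ arbitrarily small.
\end{enumerate}
\end{remark}

We first draw the consequences of these features, and then check them in each setting. We take $o=A(0)$.

\subsection{Gates}
Let $s_1=s_0+1$. Choose an open neighbourhood $\mathcal O\subset T^1\Sigma$ of the image of $A'(0)$ with the following property. If $\gamma'(t)$ projects into $\mathcal O$, then some $g\in H$ satisfies $d(\gamma(t),go)<1$ and
\[
\{\pi_\gamma\leqslant t-s_1\}\subset gU^-,\qquad\{\pi_\gamma\geqslant t+s_1\}\subset gU^+ .
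\]
We call such a time $t$ a \emph{gate} of $\gamma$. By (F2) and cocompactness, $s_2=s_1+\sup_x d(P\iota x,x)$ is finite. A set of gates is \emph{separated in} an interval $I$ if the intervals $[t-s_2,t+s_2]$ are disjoint and contained in $I$.

We fix $\theta>0$ so small that the following two statements hold.
\begin{itemize}
\item With Liouville probability tending to $1$ as $n\to\infty$, a given interval of length $n$ contains at least $\theta n$ separated gates. This follows from the ergodic theorem.
\item If $n$ is large and $\gamma$ follows a translate of $A$ for time $n$, at the bounded distance given by Lemma \ref{l.arcs}(2), then this time interval contains at least $\theta(n+\tau)$ separated gates. Indeed, away from bounded pieces at its ends, the two geodesics are so close that there is a gate in each period of $A$.
\end{itemize}
For an interval $I$, let $D(I)$ denote the distance in $Y$ between the images of its endpoints under $\iota\gamma$.

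\begin{lemma}\label{l.gates}
Let $\gamma$ be a geodesic and let $T\geqslant1$.
\begin{enumerate}
\item A set of gates separated in $[0,T]$ has at most $C(D([0,T])+1)$ elements.
\item For $0<\eps<1$ there is $C_\eps$, independent of $\gamma$ and $T$, with the following property. Let $I_1,\dots,I_k\subset[0,T]$ be intervals with disjoint interiors. Suppose that $I_j$ begins and ends with non-overlapping intervals of length $w_j\geqslant\eps|I_j|$, its \emph{collars}, each containing at least $\theta w_j$ separated gates. Then
\[
D([0,T])\geqslant\sum_jD(I_j)-C\sum_jw_j-C\eps T-kC_\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take points $y_0,\dots,y_n$ at steps of at most $1$ along a geodesic in $Y$ from $\iota\gamma(0)$ to $\iota\gamma(T)$, with $n\leqslant D([0,T])+1$. Let $b_i=\pi_\gamma P(y_i)$. Fix a separated set of gates. For a gate $t$ in this set, let $i^+(t)$ be the first index with $b_i\geqslant t+s_1$, and let $i^-(t)$ be the last earlier index with $b_i\leqslant t-s_1$. Both exist by the choice of $s_2$, and $i^+$ is non-decreasing in $t$. Call $i^+(t)-i^-(t)-1$ the \emph{delay} at $t$.

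The indices strictly between $i^-(t)$ and $i^+(t)$ have $|b_i-t|<s_1$. Hence the delays add up to at most $n$. By (F3), there is a function $\omega$, depending only on the setting, such that
\begin{equation}\label{e.gate}
D(y_{i^+(t)},\iota\gamma(t))\leqslant\omega(R)\quad\text{whenever the delay at $t$ is at most }R .
\end{equation}
At most $n$ gates have positive delay. By \eqref{e.gate} and properness, each index equals $i^+(t)$ for boundedly many gates of delay zero. This proves (1).

For (2), use all the given gates. Discard $I_j$ if, in one of its collars, every gate has delay greater than $\eps^{-2}$. The delays in such an interval add up to at least $\theta|I_j|/\eps$. As $n\leqslant CT$, the discarded intervals have total length at most $C\eps T$.

In each remaining interval, choose gates $t_j<t_j'$ of delay at most $\eps^{-2}$, one from each collar. By \eqref{e.gate},
\[
i^+(t_j')-i^+(t_j)\geqslant D(I_j)-C(w_j+1)-2\omega(\eps^{-2}).
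\]
Since $i^+$ is monotone, the left sides add up to at most $n$. This proves (2).
\end{proof}

\subsection{The spectrum}
Set $\Omega(T,a,\eps)=\{\xi:|D_\xi(T)-aT|\leqslant\eps T\}$, and define
\[
\Phi(a)=1+\inf_{\eps>0}\limsup_{T\to\infty}\frac1T\log|\Omega(T,a,\eps)| .
\]
This function is upper semicontinuous. If $T$ is large and $\Omega(T,a,\eps)$ is non-empty, then $\Omega(T,a,2\eps)$ contains an arc of length $e^{-T}$. So $\Phi$ takes values in $\{-\infty\}\cup[0,1]$. The set $\{\Phi\geqslant0\}$ is a compact subset of $[0,\infty)$. It contains every limit point of $D_\xi(T)/T$, and hence contains $0$ by (F4).

\begin{proof}[Proof of Theorem \ref{t.general}(1)--(3), assuming \textup{(F1)--(F4)}]
\emph{Concatenation.} Suppose that we are given non-empty sets $\Omega_j=\Omega(n_j,a_j,\eps_j)$, with $\eps_j<1$ and with $\eps_jn_j$ larger than a suitable constant. We construct nested families of arcs, starting from the whole circle. In step $j$, we apply Lemma \ref{l.arcs}(2) three times inside each current arc: first to follow $A$ for time $\eps_jn_j$, then to follow $\Omega_j$ for time $n_j$, and then to follow $A$ for time $\eps_jn_j$ again.

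Each arc is thereby replaced by $N_j=\max(1,\lceil ce^{n_j}|\Omega_j|\rceil)$ disjoint closed arcs. After $k$ steps, the arcs have length $e^{-T_k}$, where
\[
T_k=\sum_{j\leqslant k}\big((1+2\eps_j)n_j+3\tau\big).
\]
Let $\eps=\min_{j\leqslant k}\eps_j$. For $\xi$ in any of these arcs, Lemma \ref{l.gates}(2) applies to the intervals $[T_{j-1},T_j]$ with parameter $\eps/6$. Together with the triangle inequality, it gives
\begin{equation}\label{e.concat}
\Big|D_\xi(T_k)-\sum_{j\leqslant k}a_jn_j\Big|\leqslant C\sum_{j\leqslant k}\eps_jn_j+kC_{\eps/6}.
\end{equation}

\smallskip
\emph{Concavity and large deviations.} Let $\Phi(a'),\Phi(a'')\geqslant0$ and $a=sa'+(1-s)a''$, with $0\leqslant s\leqslant1$. Given a small $\eps$, there are arbitrarily large $n'$ with $|\Omega(n',a',\eps)|\geqslant e^{(\Phi(a')-1-\eps)n'}$, and likewise $n''$ for $a''$. Fix both much larger than $(1+C_{\eps/6})/\eps$. For large $T$, concatenate copies of the first set up to time $sT$, and then copies of the second up to time $T$. The unused time is bounded independently of $T$. By \eqref{e.concat},
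\[
\liminf_{T\to\infty}\frac1T\log|\Omega(T,a,C\eps)|\geqslant s\Phi(a')+(1-s)\Phi(a'')-1-C\eps .
\]
So $\Phi$ is concave, and $\{\Phi\geqslant0\}$ is an interval $[0,a_+]$. Being concave and upper semicontinuous, $\Phi$ is continuous there. Taking $a'=a''$ shows that the $\limsup$ in the definition of $\Phi$ can be replaced by $\liminf$. This gives the lower bound in the formula of (1). The upper bound follows by covering the closure of $I$, intersected with the bounded range of $D_\xi(T)/T$ for $T\geqslant 1$, by finitely many small intervals.

\smallskip
\emph{The typical speed.} By Kingman's theorem, $D_v(T)/T$ converges almost surely to a constant $\ell$. Hence $\Phi(\ell)=1$, and Lemma \ref{l.gates}(1) shows that $\ell>0$. We show that $\Phi<1$ elsewhere.

Fix a small $\eps$. For large $n\geqslant C_\eps/\eps$, there is a set of measure greater than $1-\eps$ on which $|D_v(n)-\ell n|\leqslant\eps n$ and both collars of length $\eps n$ in $[0,n]$ contain at least $\theta\eps n$ separated gates. On an open neighbourhood $G$ of this set, the condition on gates still holds and $|D_v(n)-\ell n|\leqslant2\eps n$. Choose a continuous function $0\leqslant\psi\leqslant1_G$ with $\int\psi\,dm>1-2\eps$.

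For the geodesic flow on $\Sigma$, the probability that the average of a continuous function over $[0,T]$ differs from its integral by a given amount is exponentially small in $T$ \cite{Kif}. So, outside a set of exponentially small measure, the orbit spends time at least $(1-3\eps)T$ in $G$. Then, for some $s\in[0,n)$, at least $(1-4\eps)T/n$ of the intervals $[s+jn,s+(j+1)n]\subset[0,T]$ start in $G$. The triangle inequality and Lemma \ref{l.gates}(2) give $|D_v(T)-\ell T|\leqslant C\eps T$. Thus $\Phi(a)<1$ for $|a-\ell|>C\eps$, which completes (1).

\smallskip
\emph{Dimension.} If $a$ is a limit point of $D_\xi(T)/T$, then for each $\eps$ we have $\xi\in\Omega(n,a,\eps)$ for infinitely many integers $n$. For large $n$, this set is covered by at most $Ce^n|\Omega(n,a,2\eps)|$ arcs of length $e^{-n}$. So both sets in (2) have dimension at most $\Phi(a)$.

Conversely, we can choose $\epsilon(n)$ decreasing to $0$ so slowly that $n\epsilon(n)\to\infty$, that $C_{\epsilon(n)/6}=o(n)$, and that
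\[
|\Omega(n,a,\epsilon(n))|\geqslant e^{(\Phi(a)-1-\epsilon(n))n}
\]
for all large $n$. Concatenate with $n_j=n_0+j$, $a_j=a$ and $\eps_j=\epsilon(n_j)$, where $n_0$ is large. Then $T_k\sim k^2/2$. By \eqref{e.concat}, every point of the resulting non-empty compact set has $D_\xi(T)/T\to a$. Give equal mass to all arcs of each step. If $T_k\leqslant t<T_{k+1}$, an arc of length $e^{-t}$ meets at most two arcs of step $k$. Its mass is therefore at most $2/(N_1\cdots N_k)\leqslant e^{-(\Phi(a)-o(1))t}$. The mass distribution principle completes (2).

\smallskip
\emph{The logarithm law.} Let $0<a<\ell$ and $\mathcal I=1-\Phi(a)>0$, and fix a small $\eps$. By (1), $m\{D_v(n)\leqslant an+C\}=e^{-(\mathcal I+o(1))n}$. Sum this over integer starting times up to $T$ and integer lengths $n\geqslant(1+\eps)\mathcal I^{-1}\log T$. The result is $O(T^{-\eps/2})$. The Borel--Cantelli lemma along $T=2^j$ gives the upper bound in (3).

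For the lower bound, let $n$ be the multiple of $\log2$ nearest to $(1-\eps)\mathcal I^{-1}\log T$. If $a'<a$ is close enough to $a$, then $\Omega=\{\eta:D_\eta(n)\leqslant a'n\}$ has measure at least $T^{-1+\eps/2}$ for large $T$. Consider a dyadic arc of length $e^{-jn}$. By Lemma \ref{l.arcs}(2), a proportion at least $c|\Omega|$ of its dyadic subarcs of length $e^{-(j+1)n}$ consist of points with $D_\xi(jn,(j+1)n)\leqslant a'n+C\leqslant an$. So the probability that $D_\xi(jn,(j+1)n)>an$ for all $j<\lfloor T/n\rfloor$ is at most $(1-c|\Omega|)^{\lfloor T/n\rfloor}$. This is summable over integers $T$, which proves (3).
\end{proof}

\subsection{Hyperbolic extensions and point-pushing groups}\label{s.extensions}
Let $A$ be a lift of a filling closed geodesic. The union of its translates is connected. So $H$ is generated by the stabiliser of $A$ together with the elements $g$ for which $gA$ crosses $A$. These elements form a non-empty union of cosets of the stabiliser, so they alone generate $H$. Fix a finite generating set $\mathcal Z$ consisting of such elements.

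We check the features in case (a). Feature (F1) is given. For (F2), we use triples of boundary points, following Mosher \cite{Mos}. Conjugation defines an action of $\Gamma$ on $S^1=\partial H$ that extends the action of $H$. Fix a triple $\mathbf t$ of distinct points of $S^1$. Since $H$ is torsion-free, it acts freely on $Y$. So we can choose $H$-equivariantly an element $q(y)\in\Gamma$ for each $y\in Y$, with $q(y)\iota(o)$ a bounded distance from $y$. Let $P(y)$ be the centre of the ideal triangle with vertices $q(y)\mathbf t$. This map satisfies (F2), since $q$ takes finitely many values on bounded sets.

For (F3), we sharpen the linking argument that Gadre and Hensel use for point-pushing groups. Let $V^\pm=\{\pm\pi_A\geqslant s_0-1\}$, with arcs $J^\pm$ at infinity. Take $s_0$ so large that for each $g\in\mathcal Z$ the arcs $J^\pm$ and $gJ^\pm$ are pairwise disjoint. The two pairs then alternate around the circle. The centre of an ideal triangle is at distance less than $1$ from each side. So if the centre lies in $U^\pm$, then at least two vertices lie in $J^\pm$.

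Let $(y,y')$ be as in (F3), and write $q=q(y)$ and $q(y')=qu$. The element $u$ lies in a finite set depending on $R$. Let $V_q^\pm$ be the half-planes with arcs $q^{-1}J^\pm$ at infinity. Then $V_q^-$ contains a side of the triangle $\mathbf t$, and $V_q^+$ contains a side of $u\mathbf t$. Hence they are joined by a geodesic segment $\beta$ in a ball about $o$ whose radius $R'$ depends only on $R$.

Let $g\in\mathcal Z$ and $g'=q^{-1}gq$. The four half-planes $V_q^\pm$ and $g'V_q^\pm$ are disjoint, and the two pairs alternate. Complements of half-planes are convex, so $\beta$ avoids $g'V_q^\pm$ and $g'\beta$ avoids $V_q^\pm$. The set $V_q^-\cup\beta\cup V_q^+$ separates the endpoints of $g'\beta$. Thus $g'\beta$ meets $\beta$, and $d(o,g'o)\leqslant2R'$. So conjugation by $q^{-1}$ maps $\mathcal Z$ into a fixed finite set, and is one of finitely many automorphisms of $H$. The centraliser of $H$ in $\Gamma$ is isomorphic to the kernel of $Q\to\Out(H)$, so it is finite. Hence there are finitely many possibilities for $q$, and (F3) holds.

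For (F4), let $g\in H$ be a non-trivial element with axis $A$. A filling curve has finite stabiliser in $\Out(H)$, and the image of $\Gamma$ in $\Out(H)$ is infinite. So the $\Gamma$-conjugates of $g$ have unbounded translation lengths on $\HH^2$. They all have the same stable translation length on $Y$, so their axes have arbitrarily small speeds.

\begin{proof}[Proof of Theorem \ref{t.general}(4)]
Write $|g|=D(\iota o,g\iota o)$, so that $\delta=\limsup r^{-1}\log\#\{g\in H:|g|\leqslant r\}$. This number is positive and finite. The set $\Omega(T,a,\eps)$ is covered by sets of measure $O(e^{-T})$ indexed by elements with $|g|\leqslant(a+\eps)T+C$. Hence $\Phi(a)\leqslant\delta a$ and $\Phi(0)=0$. By concavity, it remains to show that $\sup_{a>0}\Phi(a)/a\geqslant\delta$.

Choose disjoint half-planes $O^\pm$ about the ends of $A$, not containing $o$, and so small that every geodesic from $O^-$ to $O^+$ has a gate within distance $1$ of $o$. The set
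\[
\mathcal S=\{g\in H:g(\HH^2\setminus O^-)\subset O^+\}
\]
is a semigroup which does not contain $1$. There is a finite set $F\subset H$ such that $FgF$ meets $\mathcal S$ for every $g\in H$. Indeed, any sequence of distinct elements of $H$ has a subsequence with an attracting point $\xi^+$ and a repelling point $\xi^-$. Choose $f,f'\in H$ with $f\xi^+$ and $f'^{-1}\xi^-$ in the interiors of the arcs of $O^+$ and $O^-$ respectively. Then $fgf'\in\mathcal S$ for all late terms $g$ of the subsequence.

Fix a small $\eps$. It follows that for arbitrarily large $r$ there are at least $e^{(\delta-\eps)r}$ elements $u\in\mathcal S$ with $|u|\leqslant r$. Consider the products $x=u_1\cdots u_k$ of such elements. For each proper prefix $x_i=u_1\cdots u_i$, we have $x_i^{-1}o\in O^-$ and $x_i^{-1}xo\in O^+$. So the geodesic from $o$ to $xo$ has a gate within distance $1$ of $x_io$. By Lemma \ref{l.gates}(1), there are at most $Ckr$ candidates for these prefixes once $x$ is given. The set of prefixes determines their order, because $\mathcal S\cap\mathcal S^{-1}=\emptyset$. Hence $x$ arises in at most $\binom{\lceil Ckr\rceil}{k-1}\leqslant(C'r)^k$ ways.

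Fix $r$ large. We obtain at least $e^{(\delta-2\eps)rk}$ distinct elements $x$ with $|x|\leqslant kr$ and $d(o,xo)=O(k)$. Up to a factor of $O(k^2)$ in their number, we may assume that they share the integer parts $T_k$ of $d(o,xo)$ and $r_k$ of $|x|$. Volume growth in $\HH^2$ shows that $T_k/k$ is bounded below. Pass to a subsequence along which $r_k/T_k\to a$ and $kr/T_k\to a'$. Then $a'\geqslant a$ and $a'>0$, and $\Phi(a)\geqslant(\delta-2\eps)a'$. So $a>0$ and $\Phi(a)/a\geqslant\delta-2\eps$.
\end{proof}

\subsection{Teichm\"uller discs}
Fix a quadratic differential on $\Sigma$ with Teichm\"uller disc $\mathbb D$. A point $X\in\mathbb D$ is represented by a matrix $B_X\in\mathrm{SL}_2(\R)$, up to rotation. The bundle is $E=\mathbb D\times\HH^2$, where the fibre over $X$ carries the flat metric obtained by applying $B_X$ to the charts. The base carries the Teichm\"uller metric, and the two factors are orthogonal.

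Let $P$ be the projection to the second factor. A path of length at most $R$ starting over $X$ projects to a path of length at most $Re^R$ in the flat metric of $X$. This gives (F1) and (F2). A straight segment of length $t\geqslant 1$ in the base fibre has length $1$ in a fibre at distance $\log t$. So straight rays have speed zero, which gives (F4).

For (F3), take $A$ and $\mathcal Z$ as in Section \ref{s.extensions}. Let $y$ lie over $X$, let $P(y)\in U^-$ and $P(y')\in U^+$, and let $D(y,y')\leqslant R$. The flat geodesic $\beta$ from $P(y)$ to $P(y')$ is the same in all fibres, and its length over $X$ is at most $Re^R$. It fellow-travels $A[-s_0,s_0]$ in the hyperbolic metric, at a distance independent of $s_0$. If $s_0$ is large, it therefore meets $g\beta$ for every $g\in\mathcal Z$. So each generator in $\mathcal Z$ moves $P(y)$ by at most $2Re^R$ in the flat metric of $X$.

This bounds the length over $X$ of any fixed closed curve. There are cylinder curves in two different directions \cite{Mas}, and bounds on their lengths confine $B_X$ to a compact set. The flat metric of $X$ is then uniformly quasi-isometric to $d$. So the generators move $P(y)$ a bounded hyperbolic distance, which confines $P(y)$ to a bounded set. This proves (F3), and completes the proof of Theorem \ref{t.general}.

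\begin{remark}
For Teichm\"uller discs, $\Phi(0)$ can be positive. Suppose that the saddle connections in one direction contain a connected graph with non-abelian fundamental group, as the horizontal ones do on a square-tiled surface. Reduced paths in this graph lift to flat geodesics of speed zero. Their endpoints include the limit set of a non-abelian free subgroup of $H$, which has positive dimension.
\end{remark}

\end{document}
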